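\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{qtn}[thm]{Question}
\newcommand{\bdd}{\partial}

\begin{document}
\title{A genus bound for pairs of boundary-reducing Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that two curves on the boundary of a hyperbolic $3$-manifold $M$ are not null-homotopic in $M$, bound disks in two different Dehn fillings along a torus $T$, and meet in $k$ points. We show that the curves already bound disks in the fillings of a $\pi_1$-injective submanifold whose boundary, apart from $T$, has total genus at most $k$. This bound is sharp for every $k$. As a consequence, if surgery on a hyperbolic knot turns a handlebody into a handlebody, and an old and a new meridian meet $k$ times, then the surgery takes place in a $\pi_1$-injective handlebody of genus at most $k$.
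\end{abstract}

\section{Introduction}

All $3$-manifolds will be compact, connected and orientable. Let $T$ be a torus component of the boundary of a $3$-manifold $M$, and write $M(\alpha)$ for the Dehn filling of $M$ along a slope $\alpha$ on $T$. We call $M$ {\it admissible\/} if it is irreducible and no slope on $T$ is a proper power in $\pi_1M$. The identity counts as a proper power, so $T$ is then incompressible. If the interior of $M$ has a complete hyperbolic metric then $M$ is admissible, because $\pi_1T$ is a maximal parabolic subgroup and contains all roots of its nontrivial elements.

The problem considered here is to describe $M$ when $\bdd M-T$ compresses in two fillings $M(\alpha)$ and $M(\beta)$. For knots in solid tori this was solved by Gabai [Ga3] and Berge [Be]. In higher genus there are two general restrictions, both for $\bdd M-T$ incompressible in $M$. Wu [Wu] proved that $\Delta(\alpha,\beta)=1$ unless an essential annulus joins $T$ to $\bdd M-T$. Scharlemann [Sch] proved that, apart from exceptions involving solid tori and cables, the two compressing curves must intersect.

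The description by $1$-bridge knots which holds in genus one does not extend. Bowman [Bo] found knots in a genus two handlebody that have handlebody surgeries and are not $1$-bridge. Baker, Bowman and Luecke [BBL] showed that knots in a handlebody with $\bdd$-reducing surgeries can have arbitrarily large bridge number. Frigerio, Martelli and Petronio [FMP] gave hyperbolic examples with three handlebody fillings in every genus at least two.

We show that the intersection number of the compressing curves controls how much of $M$ takes part in the surgery. For a closed surface $F$, let $g(F)$ be the sum of the genera of its components. The {\it frontier\/} of a submanifold $N\subset M$ is the closure of $\bdd N-\bdd M$.

\begin{thm}
Let $M$ be admissible, and let $\alpha\neq\beta$ be slopes on $T$. Let $a,b$ be simple closed curves on $\bdd M-T$, neither null-homotopic in $M$, which meet transversely in $k$ points. Suppose that $a$ bounds a disk in $M(\alpha)$ and $b$ bounds a disk in $M(\beta)$. Then $k\geq1$, and there is an irreducible submanifold $N\subset M$ containing $T\cup a\cup b$ such that

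(1) $a$ bounds a disk in $N(\alpha)$ and $b$ bounds a disk in $N(\beta)$;

(2) the frontier of $N$ is incompressible in $M$, in $M(\alpha)$ and in $M(\beta)$;

(3) the restriction $H^1(N;\mathbb Q)\to H^1(T;\mathbb Q)\oplus H^1(a\cup b;\mathbb Q)$ is injective;

(4) $b_1(N)\leq k+1$ and $g(\bdd N-T)\leq k$.
\end{thm}

The bounds do not involve the genus of $\bdd M$, or the number of times the disks meet the attached solid tori. Example 5.1 shows that both are attained for every $k\geq1$. Scharlemann's theorem is the case $k=0$.

\begin{cor}
Let $K$ be a knot in a handlebody $H$ with admissible exterior, and suppose a nontrivial surgery on $K$ yields a handlebody $H'$. Let $a$ and $b$ be meridians of $H$ and $H'$ which do not bound disks in the exterior of $K$ and which meet in $k$ points. Then $K$ lies in a $\pi_1$-injective handlebody $H_0\subset H$ of genus at most $k$, and the surgery turns $H_0$ into a $\pi_1$-injective handlebody in $H'$.
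\end{cor}

In particular, every such surgery with $k\leq2$ comes from a handlebody surgery in genus at most two.

\begin{cor}
In Theorem 1.1, suppose also that $\bdd M$ is incompressible and $g(\bdd M-T)>k$. Then $M$ contains a surface of genus at most $k$, disjoint from $T\cup a\cup b$, which is neither a disk nor boundary parallel, and which is incompressible in both $M(\alpha)$ and $M(\beta)$.
\end{cor}

These results reduce the problem to bounded genus, but they fall short of a classification. We do not determine the manifolds $N$, and we do not bound their Heegaard genus; see Question 5.2.

The closest statement known to us is algebraic. It is the dependence theorem of Louder and Wilton [LW], which bounds the rank of the free group needed to support a relation among conjugates of one word. Their theorem suggested the form of Theorem 1.1. It concerns only homotopy classes, and is not used below. The manifold $N$ is a variant of the core of a pair of punctured surfaces, as defined by Gordon and Wu [GW, Section 21].

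Here is the plan of the proof. The two disks meet $M$ in planar surfaces $P$ and $Q$, and $N$ is obtained from a neighborhood of $T\cup P\cup Q$ by compressing its frontier outwards. A class in the kernel of the map in (3) gives a closed surface $S$ in a double of $N$. By a theorem of Gabai, $S$ stays incompressible in one of the two fillings, and Scharlemann's theorem then shows that it stays incompressible in the other. Hence $S$ meets $P$ and $Q$ only in trivial circles. Since the graph of intersection $P\cap Q$ consists of arcs, this forces the class to vanish.

Section 2 puts the theorems of Scharlemann and Gabai in the form we need. Section 3 constructs $N$, and Section 4 computes its homology. Section 5 completes the proofs and gives the examples.

\section{Preliminary Lemmas}

Surfaces are compact, orientable and properly embedded, and may be disconnected. A surface is {\it incompressible\/} if it has no compressing disk. By the loop theorem its components are then $\pi_1$-injective. As usual, $\chi_-(S)$ is the sum of $-\chi$ over the components of $S$ with negative Euler characteristic.

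We use the standard facts that irreducibility is preserved by cutting along an incompressible surface without sphere components, and by gluing along such a surface. The double of a manifold along part of its boundary retracts to the original manifold by the {\it folding map}. The following observation will be used without further comment. If $Y$ is admissible, $Y'$ is irreducible with $T\subset\bdd Y'$, and some map $Y'\to Y$ is the identity on $T$, then $Y'$ is admissible.

\begin{thm}[{[Sch, Theorem 6.1]}]
Let $X$ be irreducible and $\bdd$-irreducible, and let $\alpha\neq\beta$ be slopes on a torus $T\subset\bdd X$. If $X(\alpha)$ is $\bdd$-reducible and $X(\beta)$ is reducible, then the core of the solid torus attached in $X(\alpha)$ is a cable knot with cabling slope $\beta$. In particular $\beta$ is a proper power in $\pi_1X$.
\end{thm}

A closed oriented surface $S\subset X$ is {\it taut\/} if it is incompressible, it minimizes $\chi_-$ in its class in $H_2(X,\bdd X)$, and no nonempty union of its components is zero in $H_2(X,\bdd X)$.

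\begin{thm}[Gabai]
(1) {\rm [Ga2, Corollary 2.4]} Let $X$ be a Haken manifold whose boundary is a nonempty union of tori, let $T$ be one of them, and let $S$ be a closed taut surface. Then $S$ is incompressible in $X(\gamma)$ for all slopes $\gamma$ on $T$, with at most one exception.

(2) {\rm [Ga1, Corollary 6.18]} Let $Y$ be a $3$-manifold. If a class in $H_2(Y)$ is represented by a map of a closed oriented surface $S'$, then it is represented by an embedded surface $S$ with $\chi_-(S)\leq\chi_-(S')$.
\end{thm}

The next lemma is Scharlemann's statement that the compressing curves intersect, in a version which allows $\bdd Y$ to be compressible.

\begin{lemma}
Let $Y$ be admissible, and let $c,d$ be disjoint simple closed curves on $\bdd Y-T$, neither null-homotopic in $Y$. If $c$ bounds a disk in $Y(\alpha)$ and $d$ bounds a disk in $Y(\beta)$, then $\alpha=\beta$.
\end{lemma}

\begin{proof}
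Let $A_c,A_d$ be disjoint annular neighborhoods of $c,d$ in $\bdd Y$, and let $R$ be the closure of $\bdd Y-(T\cup A_c\cup A_d)$.

Suppose $R$ has a compressing disk $E$. The disk bounded by $c$ meets $E$ only in circles, which can be removed by innermost disk exchanges. The resulting disk meets the attached solid torus, since $c$ is not null-homotopic in $Y$. The same holds for $d$. So the hypotheses remain true for the component of $Y$ cut along $E$ which contains $T$. After finitely many such steps we may assume that $R$ is incompressible.

Let $X$ be the double of $Y$ along $R$. It is irreducible, hence admissible. Its boundary consists of four tori, namely $T$, its mirror image, and the doubles of $A_c$ and $A_d$. An irreducible manifold with a compressible boundary torus is a solid torus, so $X$ is $\bdd$-irreducible.

The double of $A_c$ compresses in $X(\alpha)$. The double of $A_d$ compresses in $X(\beta)$, which has three boundary components and is therefore reducible. If $\alpha\neq\beta$, Theorem 2.1 contradicts the admissibility of $X$.
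\end{proof}

\begin{lemma}
Let $D$ be admissible. Every class in $H_2(D;\mathbb Z)/\langle[T]\rangle$ is represented by a closed oriented incompressible surface $S$ without sphere components, which is incompressible in $D(\gamma)$ for all slopes $\gamma$ with at most one exception.
\end{lemma}

\begin{proof}
Choose a representative $S$ to minimize first $\chi_-$ and then the number of components. No nonempty union of components is a multiple of $[T]$, since it could be discarded. In particular there are no spheres. A compression would either lower $\chi_-$ or turn a torus into a sphere, so $S$ is incompressible. We may assume that $S$ is nonempty.

Suppose $\bdd D$ has a compressing disk $E$. We may take $E$ disjoint from $S$. Let $D_0$ be the component of $D$ cut along $E$ which contains $T$. Then $S\cap D_0$ has the same minimality property in $D_0$. A compressing disk for $S$ in $D(\gamma)$ can be made disjoint from $E$, and it must meet the attached solid torus. It is therefore a compressing disk for $S\cap D_0$ in $D_0(\gamma)$. Thus we may assume that $D$ is $\bdd$-irreducible.

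Let $X$ be the double of $D$ along $\bdd D-T$, with $X=D$ if this set is empty, and let $\rho:X\to D$ be the folding map. Then $X$ is Haken and $\bdd X$ consists of incompressible tori. We claim that $S$ is taut in $X$.

It is incompressible because $\rho$ is a retraction. If a union of components of $S$ is zero in $H_2(X,\bdd X)$, then it is homologous in $X$ to a sum of boundary tori. Applying $\rho$ shows that it is a multiple of $[T]$ in $D$, so it is empty.

Now let $S'$ represent the class of $S$ in $H_2(X,\bdd X)$. Its boundary is null-homologous in $\bdd X$. Cap off the trivial boundary circles with disks, and join adjacent, oppositely oriented essential circles by annuli. This gives a closed surface $S''$ with $\chi_-(S'')\leq\chi_-(S')$, homologous to $S$ modulo boundary tori. The map $\rho|S''$ represents $[S]$ modulo $[T]$. By Theorem 2.2(2) and the choice of $S$, we have $\chi_-(S)\leq\chi_-(S'')$.

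This proves the claim. The lemma now follows from Theorem 2.2(1), since $D(\gamma)\subset X(\gamma)$.
\end{proof}

\section{The core of the two disks}

From now on $M,\alpha,\beta,a,b,k$ are as in Theorem 1.1. By Lemma 2.3 we have $k\geq1$, so $a\cup b$ is connected.

Let $\hat P\subset M(\alpha)$ be a disk bounded by $a$ which meets the attached solid torus in as few meridian disks as possible, and put $P=\hat P\cap M$. Since $a$ is not null-homotopic in $M$, the surface $P$ meets $T$. It is incompressible, because a compression would give a disk bounded by $a$ with fewer punctures. Define $\hat Q\subset M(\beta)$ and $Q$ in the same way for $b$. Subject to these conditions, choose $P$ and $Q$ to be transverse and to meet in as few circles as possible.

\begin{lemma}
Every component of $P\cap Q$ is an arc.
\end{lemma}

\begin{proof}
Suppose first that a circle of $P\cap Q$ does not bound a disk in $P$. Let $c$ be a parallel copy of it in $P$, disjoint from $Q$, and let $Y$ be the exterior of $c$ in $M$. As $P$ is $\pi_1$-injective, $c$ is not null-homotopic in $M$. Hence $Y$ is irreducible, and so admissible.

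The subdisk of $\hat P$ bounded by $c$ gives a disk in $Y(\alpha)$ whose boundary is a longitude of $c$. The curve $b$ is disjoint from this longitude and bounds $\hat Q$ in $Y(\beta)$. This contradicts Lemma 2.3.

Thus every circle of $P\cap Q$ bounds a disk in $P$, and by symmetry it bounds one in $Q$. If there is such a circle, choose one which is innermost in $Q$. Exchanging the two disks it bounds reduces the number of circles, contrary to the choice of $P$ and $Q$.
\end{proof}

Let $N_0$ be a regular neighborhood of $T\cup P\cup Q$ in $M$. It meets $\bdd M$ in $T\cup B$, where $B$ is a regular neighborhood of $a\cup b$. If the frontier of $N_0$ has a compressing disk outside $N_0$, add a neighborhood of this disk, and repeat as long as possible. Each sphere in the resulting frontier bounds a ball on the side away from $T$. Add these balls as well.

Call the resulting manifold $N$, and its frontier $\Phi$. Then $\bdd N=T\cup B\cup\Phi$, the map $\pi_1N_0\to\pi_1N$ is onto, and Theorem 1.1(1) holds. We call $N$ the {\it core}.

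\begin{lemma}
Let $S$ be a surface in a manifold containing $N$. Suppose that $S$ is disjoint from $T\cup a\cup b$ and transverse to $P$ and $Q$, and that every component of $S\cap P$ or $S\cap Q$ is a circle bounding a disk in $P$ or $Q$, respectively. Then every loop in $N$ based on $T$ is homotopic in $N$, relative to its base point, to a loop disjoint from $S$.
\end{lemma}

\begin{proof}
We may assume that the loop lies in $T\cup P\cup Q$. By Lemma 3.1, each point of $P\cap Q$ is joined within $P\cap Q$ to $T\cup a\cup b$. Insert such a detour wherever the loop passes between $P$ and $Q$. The loop becomes a product of paths in $T$, paths in $P$ with ends on $\bdd P$, and paths in $Q$ with ends on $\bdd Q$. The paths of the first kind miss $S$. The others can be pushed off the disks bounded by the circles of $S\cap P$ and $S\cap Q$.
\end{proof}

\begin{lemma}
The manifold $N$ is admissible, and $\Phi$ is incompressible in $M$, $M(\alpha)$ and $M(\beta)$.
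\end{lemma}

\begin{proof}
By construction $\Phi$ has no compressing disk outside $N$. Suppose it has one inside, say $E$, transverse to $P$ and $Q$. Each component of $E\cap P$ is a circle which is null-homotopic in $M$, and so bounds a disk in $P$. The same is true for $Q$.

By Lemma 3.2, $E$ separates $N$, and the fundamental group of the side containing $T$ maps onto $\pi_1N$. This side also contains $B$, because a path in $P$ from $T$ to $a$ can be chosen to miss $E$. By van Kampen's theorem the other side is simply connected, so its boundary consists of spheres. Hence $\bdd E$ bounds a disk in $\Phi$, a contradiction.

Therefore $\Phi$ is incompressible in $M$. It has no sphere components, so $N$ is irreducible, and hence admissible.

A compressing disk for $\Phi$ in $M(\alpha)$ would lie in $N(\alpha)$. Its boundary would be disjoint from $b$ and not null-homotopic in $N$, contradicting Lemma 2.3. The argument for $M(\beta)$ is the same.
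\end{proof}

\section{The homology of the core is detected on $T\cup a\cup b$}

\begin{prop}
If $\varphi\in H^1(N;\mathbb Z)$ vanishes on $H_1(T)$ and on $H_1(B)$, then $\varphi=0$.
\end{prop}

\begin{proof}
Represent $\varphi$ by a map $N\to S^1$ which is constant on $T$ and on $B$. The preimage of a suitable regular value is a surface $\Sigma$ dual to $\varphi$, with $\bdd\Sigma\subset\Phi$.

Let $D$ be the double of $N$ along $\Phi$. By Lemma 3.3 it is admissible. The surfaces $P$ and $Q$ are properly embedded in $D$, and the folding map shows that they are $\pi_1$-injective there. It also shows that $a$ and $b$ are not null-homotopic in $D$.

The double of $\Sigma$ is a closed oriented surface in $D$. Apply Lemma 2.4 to its class, obtaining a closed surface $S$, which we make transverse to $P$ and $Q$. A boundary component has zero algebraic intersection with any loop, so
$$S\cdot\ell=\varphi(\ell)\qquad\text{for every loop }\ell\subset N.$$
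The surface $S$ is incompressible in at least one of $D(\alpha)$ and $D(\beta)$. By symmetry we may assume that it is incompressible in $D(\beta)$.

\medskip
{\bf Claim 1.} {\it Every circle of $S\cap Q$ bounds a disk in $Q$, and $b$ bounds a disk in $D(\beta)$ disjoint from $S$.}

\medskip
Such a circle bounds a disk in $\hat Q$. Since $S$ is $\pi_1$-injective in $D(\beta)$, it bounds a disk in $S$. It is therefore null-homotopic in $D$, and so bounds a disk in $Q$. Exchanging disks along circles which are innermost in $S$ proves the second statement.

\medskip
{\bf Claim 2.} {\it The surface $S$ is incompressible in $D(\alpha)$.}

\medskip
Let $Y$ be the component of $D$ cut along $S$ which contains $T$. It is admissible. The disk in Claim 1 meets the attached solid torus, so it lies in $Y(\beta)$.

Suppose $S$ has a compressing disk in $D(\alpha)$. As $S$ is incompressible in $D$, this disk also meets the attached solid torus, and so lies in $Y(\alpha)$. Its boundary is a curve on a copy of $S$ in $\bdd Y$, and is not null-homotopic in $Y$. It is disjoint from $b$, which lies on $\bdd D$. This contradicts Lemma 2.3.

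\medskip
By Claim 2, the argument of Claim 1 applies to $P$ as well. Thus $S$ satisfies the hypotheses of Lemma 3.2. Every loop $\ell$ in $N$ can then be homotoped off $S$, so $\varphi(\ell)=S\cdot\ell=0$.
\end{proof}

\section{The main theorems}

\begin{proof}[Proof of Theorem 1.1]
Let $N$ be the core. Part (1) holds by construction, (2) is Lemma 3.3, and (3) follows from Proposition 4.1.

For (4), let $V$ be the kernel of $H^1(N;\mathbb Q)\to H^1(T;\mathbb Q)$. The surfaces $P$ and $Q$ show that $a$ and $b$ are homologous in $N$ to multiples of $\alpha$ and $\beta$. So every element of $V$ vanishes on $a$ and $b$.

The graph $a\cup b$ is connected, with $k$ vertices and $2k$ edges, so its first Betti number is $k+1$. The cycles $a$ and $b$ have no edge in common, and are therefore independent in its homology. By (3), $V$ embeds in their annihilator, which has dimension $k-1$. Hence $b_1(N)\leq k+1$. Poincar\'e duality gives $b_1(N)\geq g(\bdd N)=1+g(\bdd N-T)$, and (4) follows.
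\end{proof}

\begin{proof}[Proof of Corollary 1.2]
Apply Theorem 1.1 to the exterior $M$ of $K$, with $M(\alpha)=H$ and $M(\beta)=H'$. By Dehn's lemma, $a$ and $b$ are not null-homotopic in $M$. By (2), the manifolds $H_0=N(\alpha)$ and $N(\beta)$ are irreducible and $\pi_1$-injective in $H$ and $H'$, respectively. Their fundamental groups are free, so they are handlebodies. Their common boundary is $\bdd N-T$, which has genus at most $k$ by (4).
\end{proof}

\begin{proof}[Proof of Corollary 1.3]
Suppose that every component of $\Phi$ is boundary parallel. Each product region meets $\bdd M$ in a connected surface, so it cannot contain both $T$ and $B$. It therefore lies outside $N$. It follows that $M$ is homeomorphic to $N$, contradicting $g(\bdd M-T)>k$.

So some component of $\Phi$ is not boundary parallel. It is not a disk, since $M$ is irreducible and $\bdd$-irreducible. It has the remaining properties by Theorem 1.1(2) and (4).
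\end{proof}

\begin{example}\rm
Fix $k\geq1$ and a disk $E$. Choose points $x_1,\dots,x_k$ in $\bdd E$, with subscripts taken mod $k$. Form a handlebody $H$ of genus $k$ from $E\times[-1,1]$ by attaching $k$ one-handles, the $i$-th running from $E\times\{1\}$ near $x_i$ to $E\times\{-1\}$ near $x_{i+1}$.

Let $a=\bdd E\times\{0\}$. Let $b\subset\bdd H$ be a simple closed curve made of the arcs $x_i\times[-1,1]$ and one arc over each handle. Then $a$ and $b$ meet in $k$ points, all of the same sign.

Push $b$ into the interior of $H$ to get a knot $K$, with exterior $M$ and meridian $\alpha$. Let $\beta$ be the slope of the annulus joining $K$ to $b$. The curve $b$ crosses the cocore of a handle once, so $M$ is obtained from $T\times I$ by attaching $k-1$ one-handles. Thus $M$ is irreducible and $\pi_1T$ is a free factor of $\pi_1M$, so $M$ is admissible. In $H_1(M)$ we have $[a]=\pm k\alpha$ and $[b]=\pm\beta$, both nonzero. Finally, $a$ bounds a disk in $M(\alpha)=H$, and $b$ bounds a disk in $M(\beta)$.

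Let $N$ be any connected submanifold of $M$ containing $T\cup a\cup b$. Since $H_1(a\cup b)\to H_1(H)$ is onto, $b_1(N(\alpha))\geq k$. As $N(\alpha)$ embeds in $S^3$, Alexander duality gives
$$g(\bdd N-T)=b_1(N(\alpha))\geq k.$$
Hence also $b_1(N)\geq k+1$, and both bounds in Theorem 1.1(4) are sharp.
\end{example}

Proposition 4.1 uses only surfaces which are nontrivial in homology, and says nothing about the separating surfaces in the core. This leaves the following question.

\begin{qtn}
Can $N$ be chosen in Theorem 1.1 so that its Heegaard genus is bounded in terms of $k$?
\end{qtn}

\end{document}
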